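# Sharp $L^p$ bounds for magnetic eigenfunctions near the critical energy of a hyperbolic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all $2\le p\le\infty$, the optimal growth exponent of the $L^p$ norms of magnetic eigenfunctions on a closed hyperbolic surface whose energy is within $O(k^{-\ell})$ of the critical one, $0<\ell\le 2/3$. The $L^\infty$ exponent is $1/2-\ell/4$. For $\ell\ge 2/3$, the $L^6$ norms are $O(k^\varepsilon)$, and this fails for every smaller $\ell$.

## 1. Introduction

### 1.1. Setup

Let $\Sigma$ be a closed connected oriented hyperbolic surface, and $(L,\nabla)$ a Hermitian line bundle of curvature $-iB\,\mathrm{vol}$, with $B>0$ constant. Let $\Delta_k=\frac12(\nabla^{\otimes k})^*\nabla^{\otimes k}$. The magnetic flow changes from periodic to Anosov at the energy $E_c=B^2/2$. For $\ell>0$, we study eigenfunctions
$$\Delta_ku_k=\mu_ku_k,\qquad \mu_k=k^2(E_c+O(k^{-\ell})),\qquad \|u_k\|_{2}=1.\tag{1.1}$$

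Chabert and Lefeuvre [CL] showed that Hörmander's bound $k^{1/2}$ is attained at fixed energies below $E_c$, whereas (1.1) implies
$$\|u_k\|_{\infty}\le Ck^{1/2-\theta\min(\ell,1/15)/155800},$$
with $\theta<1/2$ depending on the spectral gap. They outline a similar unspecified gain over Sogge's $L^p$ bounds. They leave open the optimal gain and the description of the transition as the energy approaches $E_c$.

### 1.2. Critical energy regime: optimal exponents

Put $\ell_*=\min(\ell,2/3)$ and
$$\gamma(p,\ell)=\begin{cases}\left(\frac12-\frac{3\ell_*}{4}\right)\left(\frac12-\frac1p\right),&2\le p\le6,\\[2pt] \frac12-\frac{\ell_*}4-\frac2p,&6\le p\le\infty.\end{cases}$$
At $\ell=0$ these are Sogge's exponents.

**Theorem 1.1** ($L^p$ bounds in the critical regime).

(i) *Under (1.1), $\|u_k\|_{\infty}\le Ck^{1/2-\ell_*/4}$, and $\|u_k\|_{p}\le C_\varepsilon k^{\gamma(p,\ell)+\varepsilon}$ for all $p\ge2$ and $\varepsilon>0$.*

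(ii) *If $\ell\le2/3$, then for each $p\in[2,\infty]$ there is a sequence satisfying (1.1) with $\liminf k^{-\gamma(p,\ell)}\|u_k\|_{p}>0$.*

For $\ell\ge2/3$ and $p\le6$, the exponent is $0$ and is trivially optimal. We do not claim optimality in the remaining range $\ell>2/3$, $p>6$. There, the expected bound $k^\varepsilon$ for $\ell=2$, $p=\infty$ is of Lindelöf type on arithmetic surfaces.

The upper bounds hold for spectral clusters. Write $b=kB$, and let $\mathcal H(\nu,H)$ be the sum of the eigenspaces of $2\Delta_k-b^2$ with eigenvalue in $[\nu-H,\nu+H]$.

**Theorem 1.2** (Spectral clusters). *There is $c>0$ such that, if $b^{2/3}\le H\le cb$ and $|\nu|\le H^2$, every $u\in\mathcal H(\nu,H)$ satisfies*
$$\|u\|_{\infty}\le CH^{1/2}\|u\|_{2},\qquad \|u\|_{6}\le C_\varepsilon H^{1/2}b^{-1/3+\varepsilon}\|u\|_{2}.$$

Theorem 1.1(i) follows by taking $H\asymp k^{1-\ell_*/2}$ and interpolating.

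### 1.3. Earlier work and strategy

When $L$ is the canonical bundle, the weight vectors of one fixed automorphic representation satisfy (1.1) with $\ell=2$. For the representation of a fixed Maass form, Reznikov [Re] proved the pointwise bound $k^{1/3+\varepsilon}$, and Bernstein and Reznikov [BR] proved that the $L^4$ norms are bounded. In Theorem 1.2 the spectral parameter may be as large as $H$. The analogous cluster problem on flat tori is studied in [GM].

The main difficulty is the $L^6$ bound. Iterating the decoupling inequality of [BD] would lead to $H^{1/6}$, which is $b^{1/9}$ when $H=b^{2/3}$. We must instead gain a factor $r^{-1}$ in the sixth moment whenever directions are split into $r$ arcs. Proposition 3.3 provides this gain unless the large values are sparse, and sparse large values are counted with a long-time kernel bound.

We use the Halász–Montgomery method [Mo], Córdoba–Fefferman biorthogonality, the broad–narrow decomposition [BG], and the high–low method [GSW, GMW]. Interpolation between $L^2$ orthogonality and an $L^\infty$ bound, as in Lemma 2.2, also appears in the proof of the sharp periodic Strichartz estimate in [DFGGL]; see also [LY].

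### 1.4. Organization of the paper

Section 2 sets up a rescaling by the geodesic flow. Section 3 contains the estimates for large values. The theorems are proved in Section 4.

## 2. Preliminaries

Throughout, $b$ is large. Errors $O(b^{-\infty})$ are called negligible and are usually omitted. Fix a small $\delta>0$, put $n_0=\lceil\delta^{-2}\rceil$, and let $n_1$ be a sufficiently large integer depending on $\delta$. Set
$$\omega=\lceil b^{\delta/n_1}\rceil,\quad \sigma=\omega^{\delta^2},\quad \rho_0=\omega^{n_0},\quad R=\omega^{n_1}\asymp b^\delta,\quad \mathcal S=\{\omega^n:n_0\le n\le n_1\}.$$
Constants in $\lesssim$ may depend on $\Sigma$ and $\delta$. A constant $C$ in an exponent is absolute. We write $x\lessapprox y$ for $x\le\omega^Cy$. For small $\delta$, we have $\sigma^C\le\omega^{\delta/100}$ and $\omega^C\le\rho_0^{\delta/100}$. Balls are denoted by $\mathbb B$.

### 2.1. Lift to the unit tangent bundle

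Write $S\Sigma=\Gamma\backslash G$ with $G=\mathrm{PSL}(2,\mathbb R)$, and put
$$X=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad U_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad U_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad Z_K=\tfrac12(U_+-K^{-2}U_-).$$
The pullback of $L^{\otimes k}$ to $S\Sigma$ becomes flat after adding $\pm ib$ times the Levi-Civita form to its connection. Parallel transport along the right action then defines a unitary representation $\pi$ of the universal cover of $G$. We also write $\pi$ for right translation of functions.

With a suitable orientation, sections of $L^{\otimes k}$ are the solutions of $Z_1u=ibu$. On these, the self-adjoint Casimir operator
$$\Omega=-X^2-\tfrac12(U_+U_-+U_-U_+)$$
equals $2\Delta_k-b^2$. Its symbol $\mathsf q^*(\xi)=\xi(X)^2+\xi(U_+)\xi(U_-)$ is dual to the form $\mathsf q(Y)=\langle Y,Y\rangle=-4\det Y$ on $\mathfrak g$.

### 2.2. Quantization

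Consider symbols $a$ supported in a fixed bounded subset of $\mathfrak g^*$, with $\partial^\alpha a=O(h^{-|\alpha|/100})$. Set
$$\mathrm{Op}_h(a)=\int_{\mathfrak g}\check a(W)\chi_G(hW)\pi(e^{hW})\,dW,\qquad \check a(W)=(2\pi)^{-3}\int e^{-i\xi(W)}a(\xi)\,d\xi,$$
where $\chi_G$ is an even cutoff to a small neighborhood of $0$. This is the calculus of [NV]. These are semiclassical pseudodifferential operators which commute with $\Omega$. The symbol of $-ihW$ is $\xi(W)$.

Besides the composition formula, we use two standard localization properties, valid up to negligible errors.

- **(L1)** For fixed $a$ and $|W|=1$, the range of $\mathrm{Op}_h(a)$ lies in the spectral subspace of $-ihW$ for any fixed neighborhood of $\{\xi(W):\xi\in\operatorname{supp}a\}$.
- **(L2)** If $\psi$ is a bump function at scale $r\le R^4$, the Fourier transform of $W\mapsto\psi(W)\,(\pi(e^{hW})\mathrm{Op}_h(a)F)(x)$ lives within $\sigma/r$ of $\operatorname{supp}a$.

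### 2.3. Rescaling

Fix absolute constants $c\ll c_1\ll c_0\ll1$. In Sections 2 and 3, we assume
$$b^{2/3}\le\Lambda\le cb,\qquad|\nu|\le\Lambda^2,\qquad u\in\mathcal H(\nu,\Lambda),\qquad\|u\|_2\le1.\tag{2.1}$$
At each *level* $1\le K\le K_0:=cb/\Lambda$, we write
$$\lambda=h^{-1}=b/K,\quad Z=Z_K,\quad P=h^2(\Omega-\nu),\quad D=-ihZ-1,\quad F_K=K^{1/2}\pi(\mathbf a_K)u,$$
where $\mathbf a_K=e^{X\log K}$. Since $\mathrm{Ad}(\mathbf a_K)U_\pm=K^{\pm1}U_\pm$, we have $DF_K=0$. Also $|\lambda P|\le1$ on the spectral support of $F_K$. By ellipticity, $F_K$ is microlocalized within $R^{-4}$ of the conic
$$\mathcal C_K=\{\xi(Z)=1,\ \mathsf q^*(\xi)=h^2\nu\}.$$

This conic passes within $O(c^2)$ of the point $\xi^0$ with $\xi^0(U_+)=2$ and $\xi^0(X)=\xi^0(U_-)=0$. Fix a real $a_0\in C_c^\infty(\mathbb B(\xi^0,2c_0))$ equal to $1$ on $\mathbb B(\xi^0,c_0)$, and define
$$f_K=\mathcal T_Ku:=\mathrm{Op}_h(a_0)F_K.$$
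Finitely many rotations of $\mathbb B(\xi^0,c_0/2)$ cover the circle $\mathcal C_1$, so
$$\|u\|_p\lesssim\|f_1\|_p+O(b^{-\infty}).\tag{2.2}$$
We will use the formula
$$Y(t):=\mathrm{Ad}(e^{tZ})U_-=\cos(t/K)U_-+K\sin(t/K)X-K^2(1-\cos(t/K))Z,\tag{2.3}$$
and the convention $\hat\varphi(x)=\int\varphi(s)e^{isx}ds$.

**Lemma 2.1.** *With $A=\mathrm{Op}_h(a_0)$, we have $\mathcal T_K\mathcal T_K^*=A\hat\varphi_0(\lambda D)A+O(b^{-\infty})$ for a fixed $\varphi_0\in C_c^\infty(-1,1)$. In particular $\|f_K\|_2\lesssim1$. The latter bound holds for any fixed symbol supported in $\mathbb B(\xi^0,2c_0)$.*

*Proof.* The spectrum of $\lambda D$ lies in $K^{-1}\mathbb Z$, so
$$\mathcal T_K\mathcal T_K^*=\frac1{2\pi}\int_{-\pi K}^{\pi K}e^{-i\lambda s}A\pi(e^{sZ})A\,ds.$$
On $\mathbb B(\xi^0,2c_0)$ we have $|\xi(U_-)|\le2c_0$. On the same ball, (2.3) gives $|\xi(Y(s))|\ge s^2/10$ for $1/2\le|s|\le\pi K$. By (L1), the integrand is negligible for these $s$. ∎

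We now relate different levels. For $1\le\rho\le\min(R,K_0/K)$, put
$$t_j=c_1j/\rho\in[-1,1],\qquad y_j=e^{t_jZ}\mathbf a_\rho^{-1},\qquad\kappa_j\xi=\rho\,\xi\circ\mathrm{Ad}(y_j).$$
Then $\kappa_j\mathcal C_K=\mathcal C_{K\rho}$. A change of variables gives
$$\mathrm{Op}_h(a\circ\kappa_j)F_K=e^{-i\lambda t_j}\rho^{-1/2}\pi(y_j)\mathrm{Op}_{\rho h}(a)F_{K\rho}.$$
We denote this function by $f_{\rho,j}$ when $a=a_0$. We call it a *$(\rho,j)$-piece* when $a$ is bounded in $C_c^\infty(\mathbb B(\xi^0,c_0/2))$. In that case $\mathrm{Op}(a)=\mathrm{Op}(a)\mathrm{Op}(a_0)$, so every piece $g$ satisfies
$$|g|^2\lesssim\int\pi(y)|f_{\rho,j}|^2\,d\mu(y),\qquad |f_{\rho,j}|^2=\rho^{-1}\pi(y_j)|f_{K\rho}|^2.\tag{2.4}$$
Here $\mu$ is a probability measure supported within $\sigma\rho^2h$ of the identity.

At level $K\rho$, the functions $\xi(Z_{K\rho})$, $\mathsf q^*$ and the time along the coadjoint flow of $Z_{K\rho}$ are coordinates near $\xi^0$. Let $\chi\in C_c^\infty(\mathbb B(\xi^0,c_0/2))$ be a cutoff in the first two coordinates times a bump in the third whose $c_1\mathbb Z$-translates sum to $1$. Then $\sum_j\chi\circ\kappa_j=1$ on a neighborhood of size $\asymp\rho^{-2}$ of $\mathcal C_K\cap\mathbb B(\xi^0,1/2)$.

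Thus $f_K$ is a sum of $(\rho,j)$-pieces, one for each $j$. For $\rho\ge\omega$, so are $f_{\omega,i}$ and all $(\omega,i)$-pieces with $|t_i|\le1/4$. By (2.4), applied boundedly many times,
$$\|f_K\|_\infty^2\lesssim(K'/K)\|f_{K'}\|_\infty^2\qquad(K\le K'\le K_0).\tag{2.5}$$

### 2.4. Transport of densities

Say that $G\ge0$ is *dominated* by $f_{\rho,j}$ if $G\lessapprox\int\pi(y)|f_{\rho,j}|^2d\mu(y)$ for a probability measure $\mu$ supported within $1/\rho$ of the identity.

**Lemma 2.2.** *Let $\omega\le\rho\le\min(R,K_0/K)$, and let $G_j$ be dominated by $f_{\rho,j}$.*

(i) *If $|j-j'|\ge\sigma^2$, then $\int G_jG_{j'}\le\rho^C$.*

(ii) *For every $\Theta\ge1$,*
$$\int\Big(\sum_jG_j-\rho^C\Theta\Big)_+^3\lessapprox\rho^{-1}\int(|f_{K\rho}|^2-\Theta)_+^3.$$

*Proof.* By convexity, we may take $G_j=\pi(y)|f_{\rho,j}|^2$, with $y$ depending on $j$.

Consider the functions $f=\mathrm{Op}_{\rho h}(a)(\rho h(\Omega-\nu))^lF_{K\rho}$, with $a$ bounded in $C_c^\infty$. Let $\mathcal F$ be the class of bounded linear combinations of products $f\overline{f'}$ of such functions. Since $U_+=2Z_{K\rho}+(K\rho)^{-2}U_-$, we have $-i\rho hU_+f=2f+\rho^{-2}f''$, with $f''$ of the same type. Green's formula for $(\Omega f)\overline{f'}-f\overline{\Omega f'}$ therefore gives
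$$U_-\mathcal F\subset\rho^{-2}U_-\mathcal F+X\mathcal F+U_+\mathcal F+\mathcal F.$$
Also $Z_{K\rho}\mathcal F\subset\mathcal F$.

Apply $\pi(yy_j)$, multiply by bump functions $\psi$ on a ball of radius $1/\rho$, and pass to exponential coordinates. The resulting class $\mathcal F_j$ satisfies
$$\partial_W\mathcal F_j\subset\rho^{-1}\sum_{n=1}^3\partial_n\mathcal F_j+\rho\,\mathcal F_j,\qquad W\in\{Z,Y(t_j)\}.$$
Indeed, $\mathrm{Ad}(\mathbf a_\rho^{-1})$ sends $U_-,X,U_+,Z_{K\rho}$ to $\rho U_-,X,\rho^{-1}U_+,\rho^{-1}Z$. The errors caused by $y$, by $\psi$ and by freezing coefficients have the displayed form.

Iterate this relation on the Fourier side. At a frequency $|\zeta|\ge\rho^2$ outside the cone
$$\{|\zeta(Z)|+|\zeta(Y(t_j))|\le\sigma|\zeta|/\rho\},$$
each iteration gains $\sigma^{-1}$. So $\widehat{\psi G_j}$ is negligible there, as it is for $|\zeta|\ge b^2$. By (2.3), these cones are disjoint when $|j-j'|\ge\sigma^2$. The frequencies $|\zeta|\lesssim\rho^2$ contribute $O(\rho^C)$ in $L^\infty$, by Lemma 2.1. Plancherel's formula proves (i).

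For (ii), write $\psi G_j=\Pi_j(\psi G_j)+O(\rho^C)$, where $\Pi_j$ is a smooth multiplier for the part $\rho^2\le|\zeta|\le b^2$ of the $j$-th cone. Its kernel has $L^1$ norm $O(\log b)$. The map $(v_j)\mapsto\sum\Pi_jv_j$ has norm $\lessapprox1$ from $\ell^2L^2$ to $L^2$, and $\lessapprox\rho$ from $\ell^\infty L^\infty$ to $L^\infty$. Hence
$$\Big\|\sum\Pi_jv_j\Big\|_3^3\lessapprox\rho\sum\|v_j\|_3^3.$$
Take $v_j=\psi(G_j-\Theta/\rho)_+$. The rest of $\sum\Pi_j(\psi G_j)$ is $O(\Theta\log b)$. Summing over a partition of unity and using (2.4) proves (ii). ∎

## 3. Estimates for large values

### 3.1. The long-time kernel

Fix a level $K$ and put $r_1=c\lambda^2/\Lambda\ge\lambda$. For a section or function $\phi$ on $S\Sigma$, let $\theta_\phi(d)$ be the largest mean of $|\phi|$ over a ball of radius $dh$. Let $n$ be a large absolute integer.

**Lemma 3.1.** *Let $A=\mathrm{Op}_h(a)$, with $a\in C_c^\infty(\mathbb B(\xi^0,1/10))$ real and fixed. Let $\varphi\in C^n$ be supported in $[-1,1]$, and let $\beta$ be bounded in $C_c^\infty(\{1/2<|\tau|<2\})$. For $1\le d\le2r_1$ and $\min(d/2,\lambda)\le r'\le\lambda$, put*
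$$I_d=\int\beta(\tau/d)\,\langle\hat\varphi(r'D)e^{i\tau P}A\phi,A\phi\rangle\,d\tau.$$
*Then*
$$|I_d|\lesssim d^{-1}\|\phi\|_2^2+d^{3/2}\theta_\phi(d)\|\phi\|_1,\tag{3.1}$$
$$|I_d|\lesssim(\lambda^2d^{-1/2}+d^{3/2})\|\phi\|_1^2\qquad\text{if }r'=\lambda.\tag{3.2}$$

*Proof.* Write $t=h^2\tau$, $t_0=h^2d\lesssim h^{2/3}$, $N=hd$ and $\varsigma=hr'$.

*Step 1: the propagator.* Use exponential coordinates on $\{|\mathsf q(Y)|<4\}$. On functions of $l=\sqrt{\mathsf q}$, we have $-\Omega=\partial_l^2+\coth(l/2)\partial_l$. Conjugation by $\sinh(l/2)/(l/2)$ turns this into the flat d'Alembertian minus $1/4$. This gives the classical solution
$$\mathcal G_t(e^Y)=c_\pm|t|^{-3/2}\frac{l/2}{\sinh(l/2)}\,e^{it/4-i\mathsf q(Y)/4t}\qquad(\pm t>0)$$
of $\partial_t\mathcal G=i\Omega\mathcal G$, which tends to the Dirac mass as $t\to0$. Put $\chi_1(Y)=\chi_0(\mathsf q(Y))\chi_0(h|Y|)$, where $\chi_0\in C_c^\infty(-1,1)$ equals $1$ near $0$. Our parametrix for $e^{it\Omega}A$ is $\pi(\chi_1\mathcal G_t)A$.

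*Step 2: nonstationary terms.* The convolution kernel of the parametrix at $y$ is an integral over $(W,\xi)$ with phase $-\mathsf q(Y)/4t-\xi(W)$, where $e^Y=ye^{-hW}$. The $W$-gradient of this phase is
$$\frac h{2t}\langle Y,(1+O(h|W|))\,\cdot\,\rangle-\xi.$$
Let $\chi_\tau(Y)=\tilde a(\langle Y,\cdot\rangle/2\tau h)$, where $\tilde a\in C_c^\infty(\mathbb B(\xi^0,1/4))$ equals $1$ on $\mathbb B(\xi^0,1/8)$. Split the support of $1-\chi_\tau$ into the regions $|Y|\lesssim N'=N$ and $|Y|\sim N'>N$.

On each region the gradient is $\gtrsim hN'/|t|$. Both $\mathsf q/\min(1,N')^2$ and the amplitude have bounded derivatives at the $W$-scale $h^{-1}\min(N',1/N')$. Put $\mathcal M=\min(1,N')^2/|t|\gtrsim d^{1/2}$. For $|W|\lesssim\mathcal M$, each integration by parts gains $\mathcal M^{-1}$. For larger $W$, we use the decay of $\check a$. The $L^1$ norm of $\mathcal G_t$ on the region is $O(\mathcal M^C)$. Hence the kernel of $\pi((1-\chi_\tau)\chi_1\mathcal G_t)A$ has $L^1$ norm $O(d^{-\infty})$.

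The error in Duhamel's formula comes from $\pi([\Omega,\chi_1]\mathcal G_t)A$, $0<|t|\le2t_0$. Its part with $|Y|\sim\lambda$ is $O(|t|^\infty)$, by the same argument. On the remaining part, $|\mathsf q|\sim1$. After exchanging the two time integrals, this part is integrated against $\beta((t+t')/t_0)e^{-it\nu}dt$. The phase has derivative $\mathsf q/4t^2+1/4-\nu$, of size $t^{-2}$ because $t_0\Lambda\le2c$. So this part is negligible too.

Since $\|\hat\varphi(\lambda D)A\|_{L^1\to L^\infty}\lesssim\lambda^2$, all these errors are admissible in (3.1) and (3.2).

*Step 3: the main term.* It remains to pair $A\phi$ with its convolution by
$$\mathcal K(y)=\varsigma^{-1}\iint\beta(\tau/d)\varphi(s/\varsigma)e^{-i(\lambda s+t\nu)}(\chi_1\chi_\tau\mathcal G_t)(e^{-sZ}y)\,ds\,d\tau.$$
On the support, $|Y|\sim N$ and $|\partial_s\mathsf q|=2|\langle Y,Z\rangle|\sim N$. The trace of $e^{-sZ}y$ solves $w''=-w/4K^2$. Hence only $O(1)$ intervals of $s$ contribute, even counting all lifts of $y$ to the universal cover.

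Put $m=\min(1,N)^2$, and write $s=s_0+(m/N)s'$ on one such interval. Then $q=\mathsf q/m$ is a coordinate, and $s'$, $Y/N$ and the amplitude have bounded derivatives in $q$. Here we use $m/N\lesssim\varsigma$. With $t=t_0/v$, the phase is, up to a constant,
$$-\frac m{t_0}\Big(\frac{qv}4+\frac\eta v+s'(q)\Big),\qquad\eta=\frac{(\nu-1/4)t_0^2}m=O(c^2).$$
The Hessian of the bracket in $(q,v)$ has determinant $-1/16+O(c^2)$. Stationary phase gives
$$|\mathcal K|\lesssim\varsigma^{-1}\,d\,t_0^{-3/2}\,\frac mN\,\frac{t_0}m=\varsigma^{-1}\lambda^2d^{-1/2}.$$

If $N\le1$, the support of $\mathcal K$ is covered by $O(\varsigma/N)$ balls of radius $N$. If $N\ge1$, then $\varsigma\sim1$ and the support consists of matrices of norm $O(N)$. The periodization over $\Gamma$ then has $O(N^2)$ terms and is $O(d^{3/2})$. As $\theta_{A\phi}(d)\lesssim\theta_\phi(d)$ and $\|A\phi\|_1\lesssim\|\phi\|_1$, both bounds follow. ∎

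Let $A^+$ be as in Lemma 3.1, with symbol $1$ on $\mathbb B(\xi^0,1/20)$. For $1\le r\le r_1$ and $r'=\min(r,\lambda)$, define
$$\|f\|_{(r)}=\|\langle rP\rangle^{n+1}\langle r'D\rangle^{n+1}f\|_2,\qquad\mathcal U_\varrho(r)=1+\sum_{1\le d\le r\text{ dyadic}}d^{3/2}\theta_\varrho(d).$$

**Proposition 3.2.** *If $0\le\varrho\le1$ and $|A^+f|\ge V$ wherever $\varrho>0$, then*
$$V^2\int\varrho\lesssim r^{-1}\|f\|_{(r)}^2\,\mathcal U_\varrho(r).\tag{3.3}$$
*Moreover,*
$$\|f_K\|_\infty^2\lesssim\Lambda,\qquad\|f_K\|_6^6\lesssim\lambda\log\lambda.\tag{3.4}$$

*Proof.* Choose $\varphi\in C^n$ supported in $[-1,1]$ and smooth away from $0$, with $\hat\varphi(x)\asymp\langle x\rangle^{-2n-2}$. For instance, multiply the inverse Fourier transform of this weight by a positive definite bump. By Cauchy–Schwarz,
$$|\langle A^+f,\phi\rangle|^2\lesssim\|f\|_{(r)}^2\langle\hat\varphi(rP)\hat\varphi(r'D)A^+\phi,A^+\phi\rangle=r^{-1}\|f\|_{(r)}^2\Big(I_0+\sum_{d\le2r}I_d\Big).$$
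Here $I_0$ accounts for $|\tau|\le1$. It is $O(\|\phi\|_2^2)$, and also $O(\lambda^2\|\phi\|_1^2)$ if $r'=\lambda$. Taking $\phi=\varrho A^+f/|A^+f|$ and using (3.1) gives (3.3).

Next, $A^+f_K=f_K$, and $\|f_K\|_{(r)}\lesssim1$ by Lemma 2.1. With $r=r_1$, (3.2) gives
$$\|f_K\|_\infty^2\lesssim\Lambda+\lambda\Lambda^{-1/2}\lesssim\Lambda.$$
Finally take $r=\lambda$ and $|\phi|=1_E$, where $E=\{|f_K|\ge V\}$. Then $|I_d|\lesssim\min(d|E|,\lambda^2d^{-1/2}|E|^2)$, so $\lambda V^2|E|\lesssim1+(\lambda^2|E|)^{2/3}$. Since $V^2\lesssim\lambda$, this gives $|E|\lesssim\lambda V^{-6}$, and (3.4) follows. ∎

### 3.2. A dichotomy in the plane

Consider a graph $\xi_2=\gamma(\xi_1)$, where $|\gamma''|\sim1$ and $\gamma$ has bounded derivatives. Let $\Phi_1,\Phi_2$ be Schwartz functions on $\mathbb R^2$, bounded by $b$. Assume their spectra lie within $R^{-3}$ of the graph, over two bounded intervals at distance at least $1/\omega$. Put $\Phi=\Phi_1+\Phi_2$.

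For $r\in\mathcal S$, write $\Phi=\sum_J\Phi_J$, using a smooth partition $\chi_J(\xi_1)$ into intervals of length $1/r$. For each $J$, tile the plane by $r\times r^2$ tubes $T$ normal to the graph over $J$. Set
$$\alpha_T=\sup_{\sigma T}|\Phi_J|,\qquad S_r=\sum_{J,T}\alpha_T^21_{3T}.$$

**Proposition 3.3.** *Let $V\ge1$, $\tau=V^2R^{-3}$ and $\square=[0,R^4]^2$. Suppose $|\Phi_1|,|\Phi_2|\ge V$ on $E\subset\square$. There is $E'\subset E$ with*
$$|E'\cap\mathbb B(z,d)|\le R^\delta d^{1/2}\qquad(z\in\mathbb R^2,\ 1\le d\le R),\tag{3.5}$$
*such that*
$$V^6|E|\lessapprox V^6|E'|+\sum_{r\in\mathcal S}r^\delta\int_{3\square}\Big[(S_r-\tau)_+^3+r\sum_{J,T}(\alpha_T^2-\tau)_+^31_T\Big].\tag{3.6}$$

*Proof.* Use nested grids of $r$-squares, $r\in\mathcal S$. For an $r$-square $Q$ with center $z_Q$, put $e(Q)=\sum_{T\ni z_Q}\alpha_T^2$. If $Q$ meets $E$, then $e(Q)\gtrsim V^2/r$.

We record three consequences of orthogonality. First, the sums of two spectral caps, one from each $\Phi_i$, have overlap $\lessapprox1$ at scale $1/r$. Hence
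$$V^4|E\cap Q|\le\int_Q|\Phi_1\Phi_2|^2\lessapprox r^2e(Q)^2.\tag{3.7}$$

Second, a smooth restriction of $\Phi$ to $\sigma^{1/2}Q$ has squared norm $\lessapprox r^2e(Q)$, and its spectrum lies within $1/r$ of the graph. So, for measures $\mu$ on $3Q$,
$$\Big|\int\Phi\,d\bar\mu\Big|^2\lessapprox r\,e(Q)\sup_y\int|\hat\mu(\xi,\gamma(\xi)+y)|^2\chi(\xi)\,d\xi,\tag{3.8}$$
where $\chi$ is a fixed cutoff. The same holds for $\Phi_1$.

Third, let $Q'$ be an $\omega r$-square. The tubes at scale $r$ satisfy
$$\sum_{\sigma T\cap\sigma^{1/2}Q'\ne\emptyset}\alpha_T^2\le\sigma^C\omega\,e(Q').\tag{3.9}$$
Indeed, $\alpha_T^2\lesssim r^{-3}\int_{2\sigma T}|\Phi_J|^2$. For fixed $J$, these tubes lie in a box of size $C\sigma^{1/2}\omega r\times C\sigma r^2$. On this box, the components of $\Phi_J$ at scale $1/\omega r$ are orthogonal, and they are bounded by the coefficients occurring in $e(Q')$.

*Step 1: pigeonholing.* The part of $E$ lying in $\rho_0$-squares with $|E\cap Q|\le R^{-2}$ satisfies (3.5). We are done if this is half of $E$. Otherwise there are numbers $N_r,e_r$ and a set $U\subset E$ with $|U|\ge(\log b)^{-O_\delta(1)}|E|$ such that
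$$|E\cap Q|\sim N_r,\qquad e(Q)\sim e_r$$
for every $r\in\mathcal S$ and every $r$-square $Q$ meeting $U$. Put
$$\Psi_r=\frac{V^6N_r}{r^2e_r^3}.$$
Then $V^6|U|\lesssim\Psi_r\int_\square(S_r-\tau)_+^3$. Suppose the proposition fails. Then $U$ violates (3.5), and $\Psi_r>r^\delta$ for all $r\in\mathcal S$.

*Step 2: choice of scale.* Since $U$ violates (3.5), there is a first $r_0\in\mathcal S$ with $N_{r_0}\ge\rho_0^2r_0^{1/2}$. Choose an $r_0$-square $Q$ with $|U\cap Q|\gtrapprox N_{r_0}$. Apply (3.8) to $\Phi_1$ and $\mu=1_{U\cap Q}\Phi_1/|\Phi_1|$. The Fourier transform of a smooth measure on the graph is $O(\langle z\rangle^{-1/2})$. By minimality of $r_0$, the last integral in (3.8) is therefore $\lessapprox\rho_0^2|U\cap Q|$. We obtain
$$V^2N_{r_0}\lessapprox\rho_0^2r_0e_{r_0}.$$
This gives $\Psi_{r_0}\lessapprox\rho_0^2$, whence $r_0\le\rho_0^{3/\delta}$. Together with (3.7), it also gives $\Psi_{r_0}\lessapprox V^2/e_{r_0}\lessapprox r_0^{1/2}$.

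Now choose $r\in\mathcal S$, $r\ge r_0$, minimizing
$$\frac{\log\Psi_r}{(\log r)^{1-\delta}}.\tag{3.10}$$
Comparison with $r_0$ gives $\Psi_r\le r^{1/2+\delta/100}$ and $\log r\le\delta^{-1/\delta}\log r_0$. Thus $r^{10}\le R^\delta$ if $n_1$ is large enough.

Comparison with $\omega r$ gives $\Psi_{\omega r}\ge\omega^{\delta/2}\Psi_r$. Counting the squares that meet $U$ gives $|U|/N_r\lesssim\omega^2|E|/N_{\omega r}$. Consequently,
$$e_{\omega r}\le\omega^{-\delta/7}e_r.\tag{3.11}$$

*Step 3: incidences.* Pigeonholing again gives numbers $M$ and $\alpha\gtrsim V/r$, with $M\alpha^2\gtrsim e_r/\log r$, and a family $\mathcal Q$ of $r$-squares meeting $U$, with $\#\mathcal Q\gtrapprox|E|/N_r$. Each center lies in $\sim M$ tubes with $\alpha_T\sim\alpha$. Let $\mathbb T$ be the family of these tubes.

We claim that, for every $\mathbb T'\subset\mathbb T$,
$$\#\{Q\in\mathcal Q:\text{at least half of its tubes are in }\mathbb T'\}\lesssim\omega rM^{-2}\#\mathbb T'.\tag{3.12}$$
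Take smooth majorants of $1_{3T}$, $T\in\mathbb T'$, with spectra in the dual boxes, and split their sum at frequency $1/\omega r$. By (3.9) and (3.11), the low part is at most $\sigma^Ce_{\omega r}/\alpha^2=o(M)$ on the squares of $\mathcal Q$. At higher frequencies, $O(\omega)$ dual boxes overlap. So the high part has squared $L^2$ norm $O(\omega r^3\#\mathbb T')$. This proves (3.12).

Taking $\mathbb T'=\mathbb T$ gives
$$V^6|E|\lessapprox\Psi_rr^2(M\alpha^2)^3\#\mathcal Q\lessapprox\Psi_rM\sum_{T\in\mathbb T}\alpha_T^6|T|.$$
Since (3.6) fails, it follows that
$$M\ge r^{1+\delta}/\Psi_r.\tag{3.13}$$

Call a tube *light* if it contains at most $\omega^2r/M$ centers of $\mathcal Q$. There are $O(M^2\#\mathcal Q/\omega^2r)$ other tubes. Apply (3.12) to these. After removing a proportion $O(1/\omega)$ of $\mathcal Q$, every center lies in $\gtrsim M$ light tubes.

*Step 4: a better scale.* Let $d\in\mathcal S$ be the first scale with $d\ge\omega r^2$ and $\mathcal N:=N_d/N_r\ge d^{1/2}$. It exists, because otherwise $U$ would satisfy (3.5). Some $d$-square contains $\gtrapprox\mathcal N$ squares of $\mathcal Q$, and it contains $O(\mathcal N)$ of them.

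For each of these squares $Q$ and each light $T\ni z_Q$, choose $z_T\in\sigma T$ with $|\Phi_J(z_T)|\sim\alpha$. Sum the values $\Phi_J(z_T)$ over these incidences $(Q,T)$, with aligned phases. The sum has size $\gtrapprox\mathcal NM\alpha$. We bound it by (3.8) at scale $d$. Expanding the square produces the integrals
$$\int\chi_J\chi_{J'}\,e^{iz\cdot(\xi,\gamma(\xi)+y)}d\xi,\qquad z=z_T-z_{T'}.$$
Each is $O(\min(r^{-1},|z|^{-1/2}))$. It is negligible unless $J,J'$ are equal or adjacent and the component of $z$ transverse to $T$ is at most $\sigma(r+|z|/r)$. There are two kinds of pairs.

- Suppose $|z_Q-z_{Q'}|\le\omega r^2$. Each $(Q,T)$ interacts with $\lessapprox1$ tubes $T'$, and each of these contains $\lessapprox r/M$ centers. These pairs contribute $\lessapprox\mathcal NM\cdot(r/M)\cdot r^{-1}=\mathcal N$.
- Suppose $|z_Q-z_{Q'}|\sim t\ge\omega r^2$. The two squares determine $J$ up to $\lessapprox1$ choices. By minimality of $d$, each $Q$ has $\lessapprox t^{1/2}$ such neighbors, unless $d=\omega r^2$, in which case the first argument applies. These pairs also contribute $\lessapprox\mathcal N$.

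Hence $(\mathcal NM\alpha)^2\lessapprox d\,e_d\,\mathcal N$, that is, $e_d\gtrapprox\mathcal NMe_r/d$. Using $\mathcal N^2\ge d$ and (3.13), we get
$$\Psi_d\lessapprox\Psi_r\frac{r^2d}{\mathcal N^2M^3}\le\Psi_r^4r^{-1-3\delta}.$$
Since $\Psi_r\le r^{1/2+\delta/100}$, this gives $\Psi_d\le\Psi_r^2r^{-2\delta}\le\Psi_r^{2-2\delta}$. But $d\ge r^2$ and $2-2\delta<2^{1-\delta}$. This contradicts the minimality of (3.10). ∎

## 4. Proof of main results

### 4.1. Saturation of the bounds

*Proof of Theorem 1.1(ii).* Choose an integer $m$ with $s=b-m\asymp k^{1-\ell/2}$. We use the classical description of Landau levels; see [ChL, Proposition 2.8]. The $m$-th power of the raising operator maps $H^0(\Sigma,L^{\otimes k}\otimes K_\Sigma^{-m})$ onto the eigenspace with $2\mu=b^2-s(s-1)$. It is a multiple of an isometry, with the same factor as on $\mathbb H^2$. The dimension is $\frac{2s-1}{4\pi}\mathrm{vol}(\Sigma)$. Normalized elements of this eigenspace satisfy (1.1).

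The reproducing kernel of the eigenspace is at least $(2s-1)/4\pi$ at some point of the diagonal. This gives a normalized $u$ with $\|u\|_\infty\gtrsim s^{1/2}$. Bernstein's inequality $\|u\|_\infty\lesssim k^{2/p}\|u\|_p$ settles the case $p\ge6$.

For $p\le6$, recall that the Bergman kernel of the above space of holomorphic sections is the Poincaré series of the Bergman kernel of $\mathbb H^2$. Their diagonals have the same mean $(2s-1)/4\pi$. So, for some base point, the former kernel has $L^2$ norm at least that of the latter. Raising both $m$ times gives an eigenfunction $u$ which is the Poincaré series of a section $\tilde u$, with
$$\|u\|_2\ge\|\tilde u\|_2,\qquad\|u\|_1\le\|\tilde u\|_1.$$
At distance $r$ from the base point, $|\tilde u|$ is proportional to $\tanh^m(r/2)\cosh^{-2s}(r/2)$. With $\mathrm B$ the beta function, Stirling's formula gives
$$\frac{\|\tilde u\|_1^2}{\|\tilde u\|_2^2}=4\pi\frac{\mathrm B(m/2+1,s-1)^2}{\mathrm B(m+1,2s-1)}\asymp bs^{-3/2}.$$
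By Hölder's inequality,
$$\frac{\|u\|_p}{\|u\|_2}\ge\Big(\frac{\|u\|_2}{\|u\|_1}\Big)^{1-2/p}\gtrsim(s^{3/2}/b)^{1/2-1/p}\asymp k^{\gamma(p,\ell)}.\qquad∎$$

### 4.2. Clusters with small wave packets

**Proposition 4.1.** *Assume (2.1) and $\|f_{K_0}\|_\infty^2\le\mathcal A$, with $\mathcal A\ge1$. Then*
$$\|u\|_6^6\le b^{C\delta}\Big(1+\frac{\mathcal A}{K_0}+\frac{\mathcal A^2}\Lambda+\frac\Lambda{K_0^2}\Big).$$

*Proof.* Put
$$\Theta_K=R^3\big(1+\mathcal A(K/K_0)^{1-\delta}\big),\qquad\mathcal D_K=\int(|f_K|^2-\Theta_K)_+^3.$$
By (2.5), $\mathcal D_K=0$ for $K>K_0/R$.

*Step 1: the recursion.* For $K\le K_0/R$, write $f_K=\sum g_j$ as a sum of $(\omega,j)$-pieces. Set
$$\beta_K=\max_{|j-j'|\ge\sigma^2}\min(|g_j|,|g_{j'}|).$$
Then $|f_K|\lesssim\sigma^2\max_j|g_j|+\omega\beta_K$. Using (2.4), Jensen's inequality and $\Theta_{K\omega}\le\omega^{1-\delta}\Theta_K$, we get
$$\mathcal D_K\le\omega^{-2+\delta}\mathcal D_{K\omega}+\omega^C\|\beta_K\|_6^6,\qquad\|f_K\|_6^6\le\omega^{-2+\delta}\|f_{K\omega}\|_6^6+\omega^C\|\beta_K\|_6^6.\tag{4.1}$$
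We will prove that
$$\|\beta_K\|_6^6\lessapprox R^C(\Theta_K+\mathcal A^2/\Lambda)+\sum_{r\in\mathcal S}r^{-1+\delta}\mathcal D_{Kr}.\tag{4.2}$$

Assume this for now. As $\omega^C\le r^\delta$ for $r\in\mathcal S$, we obtain
$$\mathcal D_K\le R^C(\Theta_K+\mathcal A^2/\Lambda)+\sum_{r\in\mathcal S\cup\{\omega\}}r^{-1+2\delta}\mathcal D_{Kr}.$$
This recursion ends after $O_\delta(1)$ steps, and gives
$$\mathcal D_K+\|\beta_K\|_6^6\le b^{C\delta}(1+\mathcal AK/K_0+\mathcal A^2/\Lambda).$$
Now iterate the second inequality of (4.1) from $K=1$ until $K>K_0/R$, and apply (3.4) at that level. With (2.2), this proves the proposition.

To prove (4.2), fix $|j-j'|\ge\sigma^2$ and a dyadic $V$, and let $E=\{|g_j|,|g_{j'}|\ge2V\}$. It suffices to bound $V^6|E|$. Lemma 2.2(i) gives $V^6|E|\lessapprox V^2$. By this and (2.4)–(2.5), we may assume
$$R^{C'}\Theta_K\le V^2\lesssim\mathcal A\lambda/\Lambda,\tag{4.3}$$
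with $C'$ a large absolute constant.

*Step 2: scales up to $R$.* For $x\in S\Sigma$, restrict $g_j$ and $g_{j'}$ to the slice $z\mapsto xe^{h(z_1X+z_2U_-)}$, and cut off smoothly outside $\square$. By (L2), after negligible corrections we obtain functions $\Phi_1,\Phi_2$ as in §3.2. The graph is the projection of $\mathcal C_K$, namely
$$\xi_1^2+2\xi_2+K^{-2}\xi_2^2=h^2\nu.$$
Apply Proposition 3.3 to the trace of $E$ on this slice. The resulting set $E'_x$ comes from explicit pigeonholing, so it can be chosen measurably in $x$.

We integrate (3.6) over $x$. Split $g_j+g_{j'}$ into $(r,i)$-pieces. By (L2), each $\Phi_J$ involves $\lessapprox1$ indices $i$, and conversely. Fix $z$ and a tube $T$. By $\alpha_T^2\lesssim r^{-3}\int_{2\sigma T}|\Phi_J|^2$ and (2.4), the function $x\mapsto\alpha_T^2$ is at most a sum of functions dominated by the corresponding $f_{r,i}$.

By (4.3), the threshold $\tau$ exceeds $R^C\Theta_{Kr}$. Thus Lemma 2.2(ii) bounds the $x$-integral of the first term in the bracket of (3.6) by $\omega^Cr^{-1}\mathcal D_{Kr}$. By (2.4) and Jensen's inequality, the second term contributes $\lessapprox r\cdot r\cdot r^{-3}\mathcal D_{Kr}$, which is the same bound.

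Let $\varrho\,dx$ be the image of the measure $|\square|^{-1}1_{E'_x}(z)\,dz\,dx$ under the slice map. Then $0\le\varrho\le1_E$, and
$$V^6|E|\lessapprox V^6\int\varrho+\sum_{r\in\mathcal S}r^{-1+\delta}\mathcal D_{Kr}.\tag{4.4}$$
For $d\le R$, the points $x$ whose slice meets a given ball of radius $dh$ have measure $O(|\square|\,dh^3)$. So (3.5) gives $\theta_\varrho(d)\lesssim R^\delta d^{-3/2}$, and $\mathcal U_\varrho(R)\lessapprox R^\delta$.

*Step 3: a local form of (3.3).* For $d\ge R$, let $e_{d,j}(x)$ be $1$ plus the mean of $|f_{\omega,j}|^2$ on $\mathbb B(x,5dh)$. Put $e_d=\min(e_{d,j},e_{d,j'})$. We claim that, for $0\le\varrho'\le\varrho$ and $R\le d\le r_1$,
$$\frac{V^2}{|\mathbb B(x,2dh)|}\int_{\mathbb B(x,2dh)}\varrho'\lessapprox d^{-1}e_d(x)\,\mathcal U_{\varrho'}(d).\tag{4.5}$$

If $dh\gtrsim1$, this is (3.3) for $f=g_j$. Otherwise, let $\psi$ be a bump on $\mathbb B(x,4dh)$ equal to $1$ on $\mathbb B(x,3dh)$. Then $A^+(\psi g_j)=g_j$ on $\mathbb B(x,2dh)$. By (3.3) and symmetry in $j,j'$, it suffices to show
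$$\|\psi g_j\|_{(d)}^2\lessapprox(dh)^3e_{d,j}(x).$$

Commute the powers of $dP$ and $dD$ past $\psi$, and use $DF_K=0$. This leaves bounded cutoffs times functions $(dh)^l\,\mathrm{Op}_h(a)(\lambda P)^lF_K$, where $a$ is $\omega^C$ times the symbol of an $(\omega,j)$-piece. The terms with $l=0$ are bounded by (2.4). For $l\ge1$, the section $w=\mathrm{Op}_h(a)(\lambda P)^lF_K$ satisfies $\|w\|_2+\|\lambda Dw\|_2\lessapprox1$, by Lemma 2.1. The Sobolev inequality along orbits of $Z$ gives $\int_{\mathbb B(x,4dh)}|w|^2\lessapprox dh$. This proves (4.5).

*Step 4: scales beyond $R$.* Put $\tau_d=\omega^{-C''}V^2d^{-1/2}$, with $C''$ a large absolute constant. Say that $x$ *stops* at the first dyadic $d\in[R,r_1]$ for which $e_d(x)>\tau_d$.

Let $\varrho_r$ be the restriction of $\varrho$ to the points which have not stopped at any scale $\le r$. For $R\le d\le r$, (4.5) gives $d^{3/2}\theta_{\varrho_r}(d)\le\omega^{-1}\mathcal U_{\varrho_r}(r)$. Summing over the $O(\log b)$ scales,
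$$\mathcal U_{\varrho_r}(r)\le2\,\mathcal U_\varrho(R)\lessapprox R^\delta.$$
By (3.3) and (4.3), the points which never stop contribute to $V^6\int\varrho$ at most
$$\omega^CR^\delta V^4/r_1\lessapprox R^\delta\mathcal A^2/\Lambda.$$

The part of $\varrho$ stopping at $d$ has mean $\lessapprox R^\delta d^{-3/2}$ on every ball of radius $dh$. On each such ball that it meets, $e_{2d}\gtrsim\tau_d$. Its contribution is therefore
$$\lessapprox R^\delta\tau_d^3\,|\{e_{2d}\gtrsim\tau_d\}|.\tag{4.6}$$
We bound (4.6) in two cases.

- Suppose $\tau_d\le R^{C'}\Theta_K$. We have $\int e_{2d,j}e_{2d,j'}\lessapprox1$. This follows from Lemma 2.2(i) if $10dh\le1/\omega$, and from Lemma 2.1 otherwise. So (4.6) is $\lessapprox R^\delta\tau_d\le R^C\Theta_K$.
- Suppose $\tau_d>R^{C'}\Theta_K$. Split $f_{\omega,j}$ into $(R,i)$-pieces. By (L2), they are orthogonal, up to a factor $\sigma^C$, on balls of radius $Rh$. So $e_{2d,j}-1$ is $\lessapprox$ an average of translates of the sum of their squared moduli. By Jensen's inequality and Lemma 2.2(ii), (4.6) is $\lessapprox R^{-1+\delta}\mathcal D_{KR}$.

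Summing over $d$ and inserting the result in (4.4) proves (4.2). ∎

### 4.3. Proof completion

Let $u\in\mathcal H(\nu,H)$ be as in Theorem 1.2, with $\|u\|_2=1$. The $L^\infty$ bound is (2.2) and (3.4) with $\Lambda=H$. For the $L^6$ bound, we decompose $u$ into functions to which Proposition 4.1 applies.

**Lemma 4.2.** *For $H/c\le\lambda\le b$, there is $v_\lambda\in\mathcal H(\nu,c\lambda)$ such that*
$$\|v_\lambda\|_2^2\lesssim RH/\lambda,\qquad\|\mathcal T_{b/\lambda}(u-v_\lambda)\|_\infty^2\lesssim\lambda H^{-1/2}.$$
*For $\lambda\le RH/c$, one can take $v_\lambda=u$.*

*Proof.* The last assertion is clear. Assume $\lambda>RH/c$, so that $r=c\lambda^2/H>R\lambda$. Write $\mathcal T=\mathcal T_{b/\lambda}$. Choose $\varphi\in C_c^\infty(-1,1)$ with $\hat\varphi\ge1_{[-1,1]}$. Then
$$|\langle\mathcal Tu,\phi\rangle|^2\le\langle\hat\varphi(rP)\mathcal T^*\phi,\mathcal T^*\phi\rangle.$$

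Split $\hat\varphi(rP)=r^{-1}\int\varphi(\tau/r)e^{i\tau P}d\tau$ smoothly at $|\tau|=R\lambda$. The short times give $R\lambda/r$ times a uniformly Schwartz function of $R\lambda P$, which is negligible off $\mathcal H(\nu,c\lambda)$. By Lemma 2.1 and (3.2), the long times contribute $O(r^{1/2}\|\phi\|_1^2)$. With $\Pi$ the projector onto $\mathcal H(\nu,c\lambda)$, we obtain
$$|\langle\mathcal Tu,\phi\rangle|\lesssim(RH/\lambda)^{1/2}\|\Pi\mathcal T^*\phi\|_2+(\lambda H^{-1/2})^{1/2}\|\phi\|_1.$$
The Hahn–Banach theorem gives the required decomposition. ∎

*Proof of Theorem 1.2.* Put $\kappa=H^{3/2}/b\ge1$. Write
$$u=v_b+\sum_\lambda(v_{\lambda/2}-v_\lambda),$$
where $\lambda=b,b/2,\dots$ runs over the values larger than $RH/c$. By (2.2) and (3.4),
$$\|v_b\|_6^6\le b^{C\delta}(H/b)^3b=b^{C\delta}\kappa^2.$$

Each $w=v_{\lambda/2}-v_\lambda$ lies in $\mathcal H(\nu,c\lambda)$ and satisfies $\|w\|_2^2\lesssim RH/\lambda$. By Lemma 4.2, and (2.5) applied to $u-v_{\lambda/2}$, it also satisfies $\|\mathcal T_{b/\lambda}w\|_\infty^2\lesssim\lambda H^{-1/2}$. Divide $w$ by $C(RH/\lambda)^{1/2}$ and apply Proposition 4.1 with
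$$\Lambda=c\lambda,\qquad K_0=b/\lambda,\qquad\mathcal A=\lambda^2H^{-3/2}.$$
This gives
$$\|w\|_6^6\le b^{C\delta}\frac{H^3}{\lambda^3}\Big(1+\frac{\lambda^3}{bH^{3/2}}+\frac{\lambda^3}{H^3}+\frac{\lambda^3}{b^2}\Big)\le b^{C\delta}(2+\kappa+\kappa^2).$$
There are $O(\log b)$ terms and $\delta$ is arbitrarily small. Hence $\|u\|_6\le C_\varepsilon b^\varepsilon\kappa^{1/3}=C_\varepsilon H^{1/2}b^{-1/3+\varepsilon}$. ∎

## References

- [BD] J. Bourgain, C. Demeter, *The proof of the $\ell^2$ decoupling conjecture*, Ann. of Math. 182 (2015).
- [BG] J. Bourgain, L. Guth, *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. 21 (2011).
- [BR] J. Bernstein, A. Reznikov, *Subconvexity bounds for triple $L$-functions and representation theory*, Ann. of Math. 172 (2010).
- [ChL] L. Charles, T. Lefeuvre, *Semiclassical defect measures of magnetic Laplacians on hyperbolic surfaces*, 2025.
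- [CL] A. Chabert, T. Lefeuvre, *Zonal states and improved $L^\infty$ bounds for eigenfunctions of magnetic Laplacians on hyperbolic surfaces*, arXiv:2603.12177.
- [DFGGL] Y. Deng, C. Fan, S. Guo, Z. Guo, Y. Luo, *Sharp Strichartz estimates on the one-dimensional torus*, arXiv:2609.18670.
- [GM] P. Germain, S. Rydin Myerson, *Bounds for spectral projectors on tori*, Forum Math. Sigma 10 (2022).
- [GMW] L. Guth, D. Maldague, H. Wang, *Improved decoupling for the parabola*, J. Eur. Math. Soc. 26 (2024).
- [GSW] L. Guth, N. Solomon, H. Wang, *Incidence estimates for well spaced tubes*, Geom. Funct. Anal. 29 (2019).
- [LY] Z. K. Li, P.-L. Yung, *An improved high-low method for the parabola*, arXiv:2609.33949.
- [Mo] H. L. Montgomery, *Topics in Multiplicative Number Theory*, Lecture Notes in Math. 227, Springer, 1971.
- [NV] P. D. Nelson, A. Venkatesh, *The orbit method and analysis of automorphic forms*, Acta Math. 226 (2021).
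- [Re] A. Reznikov, *Rankin–Selberg without unfolding and bounds for spherical Fourier coefficients of Maass forms*, J. Amer. Math. Soc. 21 (2008).
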